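\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Sp}{\mathbf S^2}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
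\numberwithin{equation}{section}

\title{The radiation catastrophe for a confined Maxwell--Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Dirac field confined to a bounded planar domain and coupled, through a smooth form factor, to the classical Maxwell field of $\R^3$. We prove that all stationary orbits are unstable, and that the energy norm of the spinor tends to infinity for a generic solution of finite energy. Thus global attraction to stationary orbits, which has been conjectured for Maxwell--Dirac equations, fails for this system. No smallness and no spectral hypothesis is needed. In a convex domain, we also use coherent states to prove that a generic square integrable state of negative energy radiates an infinite amount of energy.
\end{abstract}
\maketitle

\section{Introduction}

We consider the large time behaviour of the Maxwell--Dirac system in the Coulomb gauge,
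\begin{equation}\label{MD}
\left\{
\begin{aligned}
&i\p_t\psi=\big(D+V[\psi]-\sigma\cdot S^*A\big)\psi &&\text{in }\Omega,\\
&(\p_t^2-\Delta)A=\Pi S j[\psi],\qquad \dv A=0 &&\text{in }\R^3,\\
&(\psi,A,\p_tA)_{|t=0}=(\psi_0,A_0,A_1).
\end{aligned}\right.
\end{equation}
Here $\Omega$ is a bounded domain of $\R^2$, and $\R^2$ is identified with the horizontal plane $\R^2\times\{0\}$, for points and for vectors. The spinor $\psi$ takes its values in $\C^2$ and the vector potential $A$ in $\R^3$. We denote by $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, and we set $\sigma=(\sigma_1,\sigma_2)$. The Dirac operator carries the infinite mass boundary condition of \cite{BM}:
$$
D=-i\sigma\cdot\nabla+W(x),\qquad
\Dom D=\{\psi\in H^1(\Omega,\C^2):\ (\sigma\cdot\tau)\psi=\psi\text{ on }\p\Omega\},
$$
where $\tau$ is the positively oriented unit tangent. The current and the Coulomb potential are
$$
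j[\psi]=\psi^*\sigma\psi,\qquad V[\psi]=S^*(-\Delta)^{-1}S|\psi|^2,
$$
and $\Pi$ is the projector on divergence free fields. As in the Abraham and Pauli--Fierz models (see \cite{Spohn}), the charge is smeared by a form factor $\rho$:
$$
Sy(X)=\int_\Omega\rho(X-x)y(x)\,dx,\qquad S^*F(x)=\int_{\R^3}\rho(X-x)F(X)\,dX .
$$
When $F$ is a vector field, $S^*$ keeps only its two horizontal components. The coupling constant is included in $\rho$.

There are two opposite predictions for such a system. Komech has conjectured that radiation drives every finite energy solution of a generic $U(1)$-invariant Hamiltonian equation to the set of stationary orbits $e^{-i\omega t}\phi$, and the Maxwell--Dirac equations are among the expected examples (see \cite{Komech} and \cite{CKK}). Dirac \cite{Dirac} argued instead that, unless the states of negative energy are already occupied, an electron falls through them while emitting radiation. His argument concerns a quantized field. A classical field has no spontaneous emission, and stationary orbits do not radiate. We prove that attraction nevertheless fails for \eqref{MD}, under the following assumptions.

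\begin{assumption}\label{ass}
$(i)$ The domain $\Omega$ is smooth, bounded and simply connected, and $W$ is a Hermitian matrix which is smooth on $\Ob$.

\noindent
$(ii)$ The function $\rho\in C_c^\infty(\R^3)$ is real. For every $z\in\C\setminus\{0\}$, the function $\theta\mapsto\widehat\rho(z\theta)$ is not identically zero on the unit sphere $\Sp$.
\end{assumption}

\begin{example}
Point $(ii)$ holds for every nonzero real product $\rho(X)=\rho_1(X_1,X_2)\rho_2(X_3)$ of test functions. Indeed $\widehat\rho_1$ and $\widehat\rho_2$ are nonzero entire functions, so neither factor of $\widehat\rho(z\theta)$ vanishes on an open subset of $\Sp$. The matrix $W$ may contain any mass and any smooth external electric and magnetic potentials.
\end{example}

\begin{remark}\label{spec}
By \cite{BFSV}, $D$ is self-adjoint on the above domain. Its graph norm is therefore equivalent to the $H^1$ norm, and its resolvent is compact. Comparison with the Neumann Laplacian shows that $D$ has at most $C(1+\lambda^2)$ eigenvalues in $[-\lambda,\lambda]$. Oscillating test functions show that its spectrum is unbounded below.
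\end{remark}

\begin{notation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and scalar products are linear in the first variable. For $\theta=(\theta',\theta_3)\in\Sp$, we set $\Pi_\theta=\mathrm{Id}-\theta\otimes\theta$. The Fourier transform, the Laplace transform and the convolution in time are
$$
\widehat F(k)=\int e^{-ik\cdot X}F\,dX,\quad
\widetilde u(z)=\int_0^\infty e^{izt}u\,dt,\quad
(K*y)(t)=\int_0^tK(t-s)y(s)\,ds .
$$
We fix $L$ such that $\Ob+\operatorname{supp}\rho\subset\{|X|<L/2\}$.
\end{notation}

\subsection{Energy and radiated power}
The energy space for the spinor is $\Q=\Dom|D|^{1/2}$, with norm $\|(1+|D|)^{1/2}\psi\|$. The energy space $\F$ for the field consists of the real divergence free pairs in $\dot H^1(\R^3)\times L^2(\R^3)$. We set
$$
E_f(t)=\frac12\int_{\R^3}\big(|\p_tA|^2+|\nabla A|^2\big)\,dX .
$$
The following proposition is proved in the appendix.

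\begin{proposition}\label{existence}
For data in $L^2(\Omega)\times\F$, the system \eqref{MD} has a unique solution which is continuous on $[0,\infty)$ with values in this space, and $\|\psi(t)\|$ is constant. If $\psi_0\in\Q$, then $\|\psi(t)\|_\Q^2\le C(1+t)$, and the energy
\begin{equation}\label{energy}
\langle D\psi,\psi\rangle+\frac12\int_\Omega V[\psi]|\psi|^2-\int_\Omega S^*A\cdot j[\psi]+E_f
\end{equation}
is constant.
\end{proposition}

Let $\rho_\theta(r)$ be the integral of $\rho$ over the plane $\theta\cdot X=r$. To a current $j(t,x)$ we associate its far field
\begin{equation}\label{q}
q[j](s,\theta)=\Pi_\theta\iint\rho_\theta'(t-s-\theta'\cdot x)\,j(t,x)\,dx\,dt .
\end{equation}
It involves only the times $|t-s|<L/2$, and it vanishes if $j$ is independent of time. The \emph{radiated power} of a solution with current $j=j[\psi]$ is
$$
P(s)=\frac1{16\pi^2}\int_{\Sp}|q[j](s,\theta)|^2\,d\theta,\qquad s\ge L .
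$$
The name is justified by Lemma~\ref{flux} below. Since $|j[\psi]|\le|\psi|^2$, the function $P$ is bounded and Lipschitz.

\subsection{Stationary orbits and generic solutions}

\begin{definition}
A \textbf{stationary state} is a spinor $\phi\in\Dom D\setminus\{0\}$ such that, for some $\omega\in\R$,
$$
\big(D+V[\phi]-\sigma\cdot S^*A_\phi\big)\phi=\omega\phi,\qquad A_\phi=(-\Delta)^{-1}\Pi Sj[\phi].
$$
A \textbf{pulse} is a real divergence free solution $A^{\rm in}$ of the free wave equation, with data in $C_c^\infty(\R^3)$, such that $S^*A^{\rm in}(t)=0$ for all $t\le0$.
\end{definition}

A stationary state gives the solution $(e^{-i\omega t}\phi,A_\phi)$, and a pulse is a wave which has not yet reached the spinor at time $0$. Our main result is the following.

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, let $\psi_0\in\Q\setminus\{0\}$. For all $(A_0,A_1)$ in a dense $G_\delta$ subset of $\F$, the solution of \eqref{MD} satisfies
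\begin{equation}\label{fall}
\big\||D|^{1/2}\mathbf 1_{D<0}\,\psi(t)\big\|\longrightarrow\infty\qquad\text{as }t\to+\infty .
\end{equation}
In particular $\|\psi(t)\|_\Q\to\infty$. Moreover, there is no stationary state $\phi$ such that $\inf_{\alpha\in\R}\|\psi(t)-e^{i\alpha}\phi\|\to0$.
\end{theorem}

The same proof gives a dense $G_\delta$ subset of $\Q\times\F$. It also applies when $\F$ is replaced by the Fr\'echet space of the data such that $\nabla A_0$ and $A_1$ belong to every $H^k(\R^3)$. It rests on an instability result.

\begin{theorem}\label{instab}
Under Assumption~\ref{ass}, let $\phi$ be any stationary state. There exist $\gamma>0$, a pulse $A^{\rm in}$ and a sequence $\eps_n\to0$ such that the solution with data
$$
\big(\phi,\ A_\phi+\eps_nA^{\rm in}(0),\ \eps_n\p_tA^{\rm in}(0)\big)
$$
satisfies $\sup_{s\ge L}P(s)>\gamma$, for every $n$. In particular, these solutions leave a fixed $L^2$ neighbourhood of the orbit $\{e^{i\alpha}\phi\}$.
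\end{theorem}

\begin{remark}
Global attraction is known for an extended classical charge \cite{KSK,KS}, under a Wiener condition on the form factor. Point $(ii)$ of Assumption~\ref{ass} plays the same role here. Attraction is also known for an unconfined Dirac field with a mean field or a point nonlinearity \cite{KK,KoK}. We know of no earlier proof that a Dirac field coupled to classical radiation falls to infinitely negative energies. The conclusion holds for all $\Omega$, $W$ and $\rho$ allowed by Assumption~\ref{ass}, so it cannot be avoided by a generic choice of the potentials or of the coupling constant.
\end{remark}

\begin{remark}
For the defocusing cubic Schr\"odinger equation, particular solutions with unbounded Sobolev norms are constructed in \cite{HPTV} and, on the square torus, in \cite{Chen}. Baire arguments in this subject go back to \cite{Hani,GG}, where they give growth along a sequence of times. In \eqref{fall} we have a true limit. This is closer to \cite{GGdamped}, where growth is caused by a damping term, but \eqref{MD} is Hamiltonian. Unlike these works, we use in an essential way that the energy is indefinite.
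\end{remark}

\subsection{Infinite radiation}
The proof of Theorem~\ref{main} uses weak pulses which arrive at late times. If we perturb the spinor in $L^2$, no incoming wave is needed, and we can show that the radiated energy is infinite. We set $L^2_-=\mathbf 1_{D<0}L^2(\Omega)$.

\begin{theorem}\label{infinite}
Under Assumption~\ref{ass}, suppose that $\Omega$ is convex. Let $\psi_+\in L^2(\Omega)$ and $(A_0,A_1)\in\F$ be given, possibly zero. Let $G$ be a positive function with $G(t)=o(t)$ as $t\to\infty$. For all $\psi_-$ in a dense $G_\delta$ subset of $L^2_-$, the solution with $\psi_0=\psi_++\psi_-$ satisfies
$$
\lim_{t\to\infty}E_f(t)=\infty,\qquad\limsup_{t\to\infty}\frac{E_f(t)}{G(t)}=\infty .
$$
\end{theorem}

The condition on $G$ is optimal, since every solution satisfies $E_f(t)\le C(1+t)$ by Lemma~\ref{flux}.

\begin{remark}
We do not treat the Maxwell--Dirac system with point coupling and a spinor on $\R^3$, for which attraction was originally conjectured. We use the form factor, the confinement, and the fact that the current lies in a plane. Besides, a generic element of $L^2_-$ is not in $\Q$. We do not know whether the finite energy solutions of Theorem~\ref{main} radiate an infinite amount of energy, because the positive part of the Dirac energy might also diverge.
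\end{remark}

\section{Preliminaries}

\subsection{About the radiated field}
If $u$ solves $i\p_tu=(D+U(t))u$ with a Hermitian potential $U\in C([0,\infty),L^\infty(\Omega))$, then
\begin{equation}\label{cont}
\frac d{dt}\int_\Omega\chi|u|^2=\int_\Omega\nabla\chi\cdot j[u],\qquad\chi\in C^\infty(\Ob);
\end{equation}
see the appendix. Hence solutions of \eqref{MD} satisfy $\p_tS|\psi|^2=-\dv Sj[\psi]$, and
\begin{equation}\label{dV}
\p_t\nabla V[\psi]=K_0\,j[\psi],\qquad K_0=S^*(1-\Pi)S .
\end{equation}

We now eliminate the field. Let $A^{\rm free}$ be the free wave with data $(A_0,A_1)$. By Duhamel's formula, \eqref{MD} reduces to
\begin{equation}\label{delay}
i\p_t\psi=\big(D+V[\psi]-\sigma\cdot a\big)\psi,\qquad a=g+K*j[\psi],
\end{equation}
where
$$
g=S^*A^{\rm free},\qquad K(t)=S^*\frac{\sin t|\nabla|}{|\nabla|}\Pi S .
$$
The operator $K(t)$ has the kernel
\begin{equation}\label{kernel}
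(2\pi)^{-3}\int_{\R^3}e^{ik\cdot(x-y)}|\widehat\rho(k)|^2\frac{\sin t|k|}{|k|}\,\Pi_{k/|k|}\,dk,
\end{equation}
restricted to horizontal components, and this kernel is smooth in $(t,x,y)$. The kernels of $K_0$ and $S^*(-\Delta)^{-1}S$ are smooth too.

Since $-\Delta\Pi=\curl\curl$ is a local operator, Huygens' principle gives $K''(t)=0$ for $t\ge L$. By the Riemann--Lebesgue lemma, \eqref{kernel} tends to $0$ as $t\to\infty$. Therefore
\begin{equation}\label{memory}
K(0)=0,\qquad K(t)=0\ \text{ for }t\ge L,\qquad\int_0^LK(t)\,dt=S^*(-\Delta)^{-1}\Pi S .
\end{equation}
The last identity is obtained by inserting $e^{-\delta t}$ and letting $\delta\to0$. The function $g$ is bounded together with its first derivatives, and the Riemann--Lebesgue lemma also gives $g(t)\to0$ in $L^\infty(\Omega)$. By \eqref{cont} and \eqref{memory},
\begin{equation}\label{bound}
U=V[\psi]-\sigma\cdot a\quad\text{is bounded in }C^1([0,\infty)\times\Ob),
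\end{equation}
with a bound depending only on the norms of the data in $L^2\times\F$.

\begin{lemma}\label{flux}
For each solution there is a constant $C$ such that, for $T\ge L$,
$$
\frac12\int_L^TP(s)\,ds-C\le E_f(T)\le2\int_L^TP(s)\,ds+C .
$$
\end{lemma}

\begin{proof}
Let $j_T=\mathbf 1_{[0,T]}j[\psi]$. By Duhamel's formula in the variables $k=\nu\theta$, the energy of $A-A^{\rm free}$ at time $T$ equals
$$
\frac1{4(2\pi)^3}\int_{\Sp}\int_\R\nu^2\Big|\Pi_\theta\int e^{i\nu t}\widehat{Sj_T}(t,\nu\theta)\,dt\Big|^2d\nu\,d\theta .
$$
The integrand is $|\int e^{i\nu s}q[j_T](s,\theta)\,ds|^2$. By Plancherel's theorem, this energy is
$$
\frac1{16\pi^2}\iint|q[j_T]|^2\,ds\,d\theta=\int_L^TP(s)\,ds+O(1).
$$
We conclude by the triangle inequality, since the energy of $A^{\rm free}$ is constant.
\end{proof}

The next two lemmas say that a planar current radiates unless it is constant. The second one follows the Tauberian argument of \cite{KSK}. Both use that $\Pi_\theta$ is injective on horizontal vectors when $\theta_3\neq0$.

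\begin{lemma}\label{inj}
Let $y\in L^1(\Omega,\C^2)$ and $z\in\C\setminus\{0\}$. If $\Pi_\theta\widehat{Sy}(z\theta)=0$ for all $\theta\in\Sp$, then $y=0$.
\end{lemma}

\begin{proof}
We have $\widehat{Sy}(z\theta)=\widehat\rho(z\theta)\widehat y(z\theta')$, and $\theta_3\widehat\rho(z\theta)\ne0$ on a nonempty open subset of $\Sp$. So the entire function $\xi\mapsto\widehat y(z\xi)$ vanishes on an open subset of $\R^2$.
\end{proof}

\begin{lemma}\label{wiener}
Let $\psi_n$ be the spinors of a sequence of solutions, with $\|\psi_n\|$ bounded and with radiated powers $P_n$. Suppose that $t_n\to\infty$ and $P_n(t_n+\cdot)\to0$ in $L^1_{\rm loc}(\R)$. Then there are measures $\mathfrak j$ and $\mathfrak n$ on $\Ob$, independent of time, such that, along a subsequence,
$$
j[\psi_n(t_n+t)]\,dx\,dt\rightharpoonup\mathfrak j\otimes dt\quad\text{weakly on }\Ob\times I
$$
for every compact interval $I$, and $|\psi_n(t_n+t)|^2dx\rightharpoonup\mathfrak n$ for every $t\in\R$.
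\end{lemma}

\begin{proof}
Along a subsequence, the translated currents converge weakly to a measure $\mathfrak m$ such that $|\mathfrak m|(\Ob\times I)\le C|I|$. The corresponding far fields converge pointwise and boundedly. Hence
$$
\int\rho_\theta'(t-s-\theta'\cdot x)\,d\mathfrak m=0\qquad\text{for }s\in\R,\ \theta_3\ne0 .
$$
Fix $\nu_0\in\R\setminus\{0\}$. There are an open interval $I_0\ni\nu_0$ and a nonempty open set $O\subset\Sp$ such that $\nu\theta_3\widehat\rho(\nu\theta)\neq0$ on $I_0\times O$. The Fourier transform of $\rho_\theta'$ is $i\nu\widehat\rho(\nu\theta)$. Thus, if $\widehat\eta\in C_c^\infty(I_0)$ and $\theta\in O$, the function $\eta$ is the convolution on $\R$ of $\rho'_\theta$ with a Schwartz function. We obtain
$$
\int\eta(t-\xi\cdot x)\,d\mathfrak m=0
$$
for $\xi$ in an open subset of $\R^2$. The left side is entire in $\xi$, because $\eta$ is entire and decays rapidly in horizontal strips. Differentiating at $\xi=0$, we get $\int x^\alpha\eta^{(|\alpha|)}(t)\,d\mathfrak m=0$ for every multi-index $\alpha$. Since $0\notin I_0$, it follows that $\int x^\alpha\eta(t)\,d\mathfrak m=0$ for all such $\eta$.

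The time marginal of $x^\alpha\mathfrak m$ is thus a bounded function whose Fourier transform is supported at $0$. It is constant, so $\mathfrak m=\mathfrak j\otimes dt$.

Finally, we may assume that $|\psi_n(t_n)|^2dx\rightharpoonup\mathfrak n$. By \eqref{cont},
$$
\int\chi|\psi_n(t_n+t)|^2\longrightarrow\int\chi\,d\mathfrak n+t\int\nabla\chi\cdot d\mathfrak j .
$$
The limit is bounded in $t$, so the last integral vanishes.
\end{proof}

\subsection{Strategy of the proof}\label{strategy}
Lemma~\ref{wiener} leads to spinors with a constant current. The following proposition classifies them, for the equation and for its linearization. It is proved in Section~\ref{sec:rigid}.

\begin{proposition}\label{rigid}
Let $U$ be a Hermitian matrix, smooth on $\Ob$, and let $D_U=D+U$.

\noindent
$(1)$ If $\psi_0\in\Q\setminus\{0\}$ and $j[e^{-itD_U}\psi_0]$ is independent of $t$, then $\psi_0$ is an eigenfunction of $D_U$.

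\noindent
$(2)$ Suppose that $D_U\phi=\omega\phi$, $D_Uu=(\omega+\nu)u$ and $D_Uv=(\omega-\nu)v$, with $\phi\ne0$ and $\nu>0$. If $\phi^*\sigma u+v^*\sigma\phi=0$, then $u=v=0$.
\end{proposition}

Let us write the equation near a stationary state $\phi$. We set $j_\phi=j[\phi]$ and
$$
H=D+V[\phi]-\sigma\cdot S^*A_\phi-\omega,
$$
so that $H\phi=0$. Let $A^{\rm in}$ be a pulse. By Huygens' principle, $f=S^*A^{\rm in}$ has compact support in time. Consider the solution with data $(\phi,A_\phi+\eps A^{\rm in}(0),\eps\p_tA^{\rm in}(0))$. It solves \eqref{delay} with
\begin{equation}\label{kicked}
a=S^*A_\phi+\eps f+K*(j[\psi]-j_\phi).
\end{equation}
We remove the variation of the Coulomb potential by a change of gauge:
$$
\psi=e^{-i\omega t-i\Theta}(\phi+w),\qquad\Theta(t)=\int_0^t\big(V[\psi]-V[\phi]\big)\,ds .
$$
Applying \eqref{dV} to $\psi$ and to the stationary orbit, we find $\p_t^2\nabla\Theta=K_0(j[\psi]-j_\phi)$, with zero initial data. Hence $w(0)=0$ and
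\begin{equation}\label{w}
i\p_tw=Hw-(\sigma\cdot b)(\phi+w),\qquad b=\eps f+\K*\big(j[\phi+w]-j_\phi\big),
\end{equation}
where $\K(t)=K(t)+tK_0$.

To linearize over $\C$, we set $Z=(w,\overline w)\in L^2(\Omega,\C^4)$ and
$$
\HH=\begin{pmatrix}H&0\\0&\overline H\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
Bb=\sum_{k=1}^2b_k\big(\sigma_k\phi,\overline{\sigma_k\phi}\big),
$$
where $\overline H\,\overline v=\overline{Hv}$. The operator $B$ is bounded from $L^\infty$ to $L^2$. Its adjoint is bounded from $L^2$ to $L^1$, and $B^*(u,\overline v)=\phi^*\sigma u+v^*\sigma\phi$. In particular $j[\phi+w]-j_\phi=B^*Z+j[w]$. Equation \eqref{w} becomes
\begin{equation}\label{lin}
iJ\p_tZ=\HH Z-B\,\K*B^*Z-F,\qquad Z(0)=0,
\end{equation}
with
\begin{equation}\label{source}
F=\eps Bf+B\,\K*j[w]+\big((\sigma\cdot b)w,\overline{(\sigma\cdot b)w}\big).
\end{equation}

For a given locally bounded source $F$, we understand \eqref{lin} in Duhamel form, using the unitary group of the self-adjoint operator $J\HH$. It is a Volterra equation, and its unique solution satisfies
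\begin{equation}\label{duh}
\|Z(t)\|\le C\int_0^t(1+t-s)^2\|Z(s)\|\,ds+\int_0^t\|F(s)\|\,ds .
\end{equation}
If $Z$ and $F$ are $O(e^{ct})$ with $c\ge0$, then $M(z)\widetilde Z(z)=\widetilde F(z)$ for $\Im z>c$, where
$$
M(z)=\HH-zJ-\Sigma(z),\qquad\Sigma(z)=B\Big(\int_0^Le^{izt}K(t)\,dt-z^{-2}K_0\Big)B^* .
$$

We first prove that $M(z)$ fails to be invertible at some point of the upper half-plane. That radiation amplifies modes of negative energy is a known mechanism (see \cite{Friedman,CPV}). Here Lemma~\ref{inj} and Proposition~\ref{rigid} show that every oscillating mode radiates, so no Fermi golden rule has to be assumed. Theorem~\ref{instab} follows by a bootstrap argument of the type of \cite[Theorem 5.1.5]{Henry}.

Next, a solution which stops radiating and returns to a bounded set of $\Q$ must approach a stationary state. A late and weak pulse then makes it radiate again, which is impossible at a generic datum. The idea of detecting nongeneric behaviour through additional radiation also appears in \cite{JLSX}. These steps are carried out in Section~\ref{sec:main}, and Theorem~\ref{infinite} is proved in Section~\ref{sec:coh}.

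\section{Proof of the main results}\label{sec:main}

\subsection{Growing modes}
For $z\ne0$, the operator $M(z):\Dom\HH\to L^2$ depends holomorphically on $z$. It is Fredholm of index zero, since $\HH$ has compact resolvent. We set $M_0(z)=\HH-zJ=J(J\HH-z)$. The norm of $M_0(z)^{-1}$ is the inverse of the distance from $z$ to the spectrum of $J\HH$. By \eqref{memory} and two integrations by parts,
\begin{equation}\label{Sigma}
\|\Sigma(z)\|\le C_0|z|^{-2},\qquad\Im z\ge0 .
\end{equation}
For $\nu>0$ and $y=B^*Z$, formula \eqref{kernel} and the inversion of the sine transform give
\begin{equation}\label{ImS}
\Im\langle\Sigma(\nu)Z,Z\rangle=\int_0^\infty\sin(\nu t)\langle K(t)y,y\rangle\,dt
=\frac{\nu}{16\pi^2}\int_{\Sp}|\Pi_\theta\widehat{Sy}(\nu\theta)|^2d\theta .
\end{equation}

\begin{lemma}\label{mode}
The set $\mathcal Z$ of the points $z$ such that $\Im z>0$ and $M(z)$ is not invertible is nonempty.
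\end{lemma}

\begin{proof}
We first check that $M(\nu)$ is invertible for $\nu>0$. Let $M(\nu)Z=0$, with $Z=(u,\overline v)$. Then \eqref{ImS} vanishes, and $B^*Z=0$ by Lemma~\ref{inj}. Therefore $M_0(\nu)Z=0$, that is, $Hu=\nu u$ and $Hv=-\nu v$. Point $(2)$ of Proposition~\ref{rigid} gives $Z=0$.

Remark~\ref{spec} applies to $H$. Take an eigenvalue $-\nu_0$ of $H$, with $\nu_0>0$ large, and a normalized eigenfunction $v_0$. The vector $e=(0,\overline{v_0})$ satisfies
$$
M_0(z)e=(z-\nu_0)e,\qquad M_0(z)^*e=(\overline z-\nu_0)e .
$$
The operator $J\HH$ has $O(\nu_0^2)$ eigenvalues in $[0,2\nu_0]$. We can thus choose $r\in[\nu_0/4,\nu_0/2]$ such that the circle $|z-\nu_0|=r$ stays at distance at least $c/\nu_0$ from its spectrum. On the upper half of this circle, \eqref{Sigma} gives $\|M_0^{-1}\Sigma\|\le1/2$. There we have
$$
M^{-1}=M_0^{-1}+M_0^{-1}\Sigma\,(1-M_0^{-1}\Sigma)^{-1}M_0^{-1},
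$$
and therefore
$$
R(z):=\langle M(z)^{-1}e,e\rangle=\frac1{z-\nu_0}+O(\nu_0^{-4}).
$$
If $\mathcal Z$ were empty, $R$ would be holomorphic near the closed upper half-disc. Cauchy's theorem would give
$$
\int_{\nu_0-r}^{\nu_0+r}R(\nu)\,d\nu=-i\pi+O(\nu_0^{-3}).
$$
But, with $Z=M(\nu)^{-1}e$, we have $\Im R(\nu)=\Im\langle\Sigma(\nu)Z,Z\rangle\ge0$. This is a contradiction when $\nu_0$ is large.
\end{proof}

By \eqref{Sigma}, $M(z)$ is invertible when $|z|^2\Im z\ge2C_0$, with $\|M(z)^{-1}\|\le2/\Im z$. Hence
$$
\kappa=\sup\{\Im z:\ z\in\mathcal Z\}
$$
is finite and positive, and $M(z)^{-1}$ is holomorphic and bounded on $\{\Im z\ge5\kappa/4\}$.

\begin{lemma}\label{linear}
$(1)$ There is $C$, independent of $T$, such that if $\|F(t)\|\le e^{3\kappa t/2}$ on $[0,T]$, then the solution of \eqref{lin} satisfies $\|Z(t)\|\le Ce^{3\kappa t/2}$ on $[0,T]$.

\noindent
$(2)$ There is a pulse such that, for the solution $Z^{\rm lin}$ of \eqref{lin} with $F=Bf$, the function $e^{-3\kappa t/4}\|Z^{\rm lin}(t)\|$ is unbounded.
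\end{lemma}

\begin{proof}
$(1)$ To estim ate $Z(t)$, we may replace $F$ by $\mathbf 1_{[0,t]}F$. By \eqref{duh}, the solution grows at most exponentially, so $\widetilde Z=M^{-1}\widetilde F$ when $\Im z$ is large. The Paley--Wiener theorem in the half-plane $\Im z>5\kappa/4$ gives
$$
\|e^{-5\kappa s/4}Z\|_{L^2_sL^2_x}\le C\|e^{-5\kappa s/4}F\|_{L^2_sL^2_x}\le Ce^{\kappa t/4}.
$$
We insert this in \eqref{duh} and use the Cauchy--Schwarz inequality.

$(2)$ Choose $z_0\in\mathcal Z$ with $\Im z_0>3\kappa/4$, and $Y\neq0$ orthogonal to the range of $M(z_0)$. Suppose that the assertion fails. For every pulse we then have $M(z_0)\widetilde{Z^{\rm lin}}(z_0)=B\widetilde f(z_0)$, so
\begin{equation}\label{orth}
\int_\Omega\widetilde f(z_0)\cdot y\,dx=0,\qquad y=\overline{B^*Y}.
\end{equation}
For $\beta\in C_c^\infty(\R^3,\R^3)$ and $t_0$ large, the wave
$$
A^{\rm in}(t)=\frac{\sin(t-t_0)|\nabla|}{|\nabla|}\curl\beta
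$$
is a pulse. By Kirchhoff's formula, $\int_\R e^{iz_0(t-t_0)}A^{\rm in}(t)\,dt$ is the convolution on $\R^3$ of $\curl\beta$ with
$$
\frac{e^{iz_0|X|}-e^{-iz_0|X|}}{4\pi|X|}=\frac{iz_0}{8\pi^2}\int_{\Sp}e^{iz_0\theta\cdot X}d\theta .
$$
Since $\beta$ is arbitrary, \eqref{orth} implies
$$
\int_{\Sp}e^{iz_0\theta\cdot X}\,\theta\times\widehat{Sy}(z_0\theta)\,d\theta=0,\qquad X\in\R^3 .
$$
Differentiating at $X=0$ and using the density of polynomials in $C(\Sp)$, we get $\theta\times\widehat{Sy}(z_0\theta)=0$. Lemma~\ref{inj} gives $B^*Y=0$. Then $Y$ is orthogonal to the range of $M_0(z_0)$, which is impossible because $z_0$ is not real.
\end{proof}

\subsection{Proof of Theorem~\ref{instab}}
We use the pulse given by Lemma~\ref{linear}.

\smallbreak\noindent
\textbf{Step one: the amplitudes.}
Let $T_n$ be the first time at which $e^{-3\kappa t/4}\|Z^{\rm lin}(t)\|=n$. Then $T_n\to\infty$. For $\delta\in(0,1]$ to be chosen, we set
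$$
\zeta_n(t)=e^{3\kappa(t-T_n)/4},\qquad\eps_n=\delta\zeta_n(0)/n .
$$
Thus $\eps_n\|Z^{\rm lin}(t)\|\le\delta\zeta_n(t)$ on $[0,T_n]$, with equality at $T_n$. We denote by $\psi_n$, $w_n$, $Z_n$, $b_n$ and $P_n$ the quantities of Section~\ref{strategy} for $\eps=\eps_n$.

\smallbreak\noindent
\textbf{Step two: the bootstrap.}
Suppose that $\|Z_n\|\le2\delta\zeta_n$ on an interval $[0,T]\subset[0,T_n]$. The norm of $\K(t)$ from $L^1$ to $L^\infty$ is $O(1+t)$, and $\eps_n\le\delta\zeta_n$. On $[0,T]$ we therefore have
\begin{equation}\label{jb}
\|j[\psi_n]-j_\phi\|_{L^1}+\|b_n\|_{L^\infty}\le C\delta\zeta_n,
\end{equation}
with $C$ independent of $n$, $T$ and $\delta$. By \eqref{source}, the difference $Z_n-\eps_nZ^{\rm lin}$ solves \eqref{lin} with a source of norm at most $C\delta^2\zeta_n^2$. Point $(1)$ of Lemma~\ref{linear} gives
$$
\|Z_n-\eps_nZ^{\rm lin}\|\le C\delta^2\zeta_n^2\le\tfrac12\delta\zeta_n,
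$$
provided that $\delta$ is small enough. We fix such a $\delta$. By continuity, these estimates hold on all of $[0,T_n]$. In particular,
\begin{equation}\label{escape}
\|Z_n(T_n)\|\ge\delta/2 .
\end{equation}

\smallbreak\noindent
\textbf{Step three: the radiation.}
Suppose that $\sup_{s\ge L}P_n(s)\to0$ along a subsequence. We apply Lemma~\ref{wiener} with $t_n=T_n$. By \eqref{jb}, the total variation of $\mathfrak j-j_\phi$ is at most $Ce^{3\kappa t/4}$ for every $t<0$. Hence $\mathfrak j=j_\phi$.

The kernel of $\K$ is smooth, and \eqref{jb} controls the contribution of the remote past to $b_n$. So $\|b_n(T_n+t)\|_{L^\infty}\to0$ for every $t\le0$. By Duhamel's formula in \eqref{w} and dominated convergence,
$$
\|w_n(T_n)\|\le\|\phi\|\int_0^{T_n}\|b_n(t)\|_{L^\infty}\,dt\longrightarrow0 .
$$
This contradicts \eqref{escape}. Thus $\liminf_n\sup_sP_n(s)>0$, and we obtain $\gamma$ after discarding finitely many terms. The last assertion of the theorem follows from $q[j_\phi]=0$. \qed

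\subsection{End of the proof of Theorem~\ref{main}}
For each integer $N\ge L$, let
$$
\Lambda_N=\sup_{s\ge N}P(s),
$$
viewed as a function of the data. By \eqref{lip} in the appendix, $P(s)$ depends continuously on the data, so $\Lambda_N$ is lower semicontinuous. By Baire's theorem, the common points of continuity of all the $\Lambda_N$ form a dense $G_\delta$ set. We fix such a point, and we claim that the following situation cannot occur:
\begin{equation}\label{excluded}
\lim_{s\to\infty}P(s)=0,\quad\text{and }\psi(t_n)\to\phi\text{ in }L^2\text{ for some }\phi\in\Q\text{ and }t_n\to\infty .
\end{equation}
We assume \eqref{excluded} in the first two steps.

\smallbreak\noindent
\textbf{Step one: $\phi$ is a stationary state.}
We have $\|\phi\|=\|\psi_0\|\ne0$. We apply Lemma~\ref{wiener}, and we use \eqref{memory} and $g(t)\to0$. Along a subsequence, for every $t\in\R$, the potential $U(t_n+t)$ converges in $L^\infty(\Omega)$ to the smooth matrix
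$$
U_\infty=V[\phi]-\sigma\cdot\int_0^LK(s)\mathfrak j\,ds .
$$
By \eqref{bound} and Duhamel's formula, $\psi(t_n+t)\to e^{-it(D+U_\infty)}\phi$ in $L^2$, locally uniformly in $t\in\R$. The current of this limit is $\mathfrak j$, which is independent of time. By point $(1)$ of Proposition~\ref{rigid}, $\phi$ is an eigenfunction of $D+U_\infty$. Since $\mathfrak j=j_\phi$, the last identity in \eqref{memory} shows that $\phi$ is a stationary state.

\smallbreak\noindent
\textbf{Step two: a late pulse.}
Let $\gamma$ be given by Theorem~\ref{instab} for $\phi$. We choose $N$ such that $\Lambda_N<\gamma$ at our datum. By continuity, $\Lambda_N<\gamma$ in a ball of radius $r>0$ around it. Theorem~\ref{instab} provides a pulse $A^{\rm in}$, of norm less than $r$ in $\F$, and a time $s_0\ge L$, such that the corresponding perturbation $\psi^\sharp$ of the stationary orbit has power $P^\sharp(s_0)>\gamma$. We set $f=S^*A^{\rm in}$.

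Let $\psi_n$ be the solution obtained by adding $(A^{\rm in},\p_tA^{\rm in})(-t_n)$ to $(A_0,A_1)$, and let $P_n$ be its power. The free flow is isometric on $\F$, so these data lie in our ball. In \eqref{delay}, the function $g$ is replaced by $g+f(\cdot-t_n)$. By uniqueness, $\psi_n=\psi$ on $[0,t_n]$.

For $t\ge0$ and $n$ large, $\psi_n(t_n+t)$ solves \eqref{delay} with initial value $\psi(t_n)$ and with $g$ replaced by
$$
g(t_n+t)+f(t)+\int_{-L}^0K(t-s)j[\psi(t_n+s)]\,ds .
$$
By Step one, this function converges uniformly to $f(t)+\int_{-L}^0K(t-s)j_\phi\,ds$. By \eqref{memory} and \eqref{kicked}, the limit is the function $g$ associated with $\psi^\sharp$. Estimate \eqref{lip} now gives $P_n(t_n+s_0)\to P^\sharp(s_0)>\gamma$. This contradicts $\Lambda_N<\gamma$, and the claim is proved.

\smallbreak\noindent
\textbf{Step three: conclusion.}
By \eqref{energy} and \eqref{bound},
\begin{equation}\label{balance}
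\langle D\psi(t),\psi(t)\rangle=-E_f(t)+O(1).
\end{equation}
If $P(s)$ does not tend to $0$, then $\int_L^\infty P=\infty$, because $P$ is Lipschitz. Lemma~\ref{flux} and \eqref{balance} give $\langle D\psi,\psi\rangle\to-\infty$, so $\|\psi(t)\|_\Q\to\infty$.

If $P(s)\to0$, we reach the same conclusion. Indeed, a sequence $\psi(t_n)$ bounded in $\Q$ has a subsequence converging in $L^2$ to an element of $\Q$, and this is excluded when $t_n\to\infty$.

In both cases, \eqref{fall} follows from \eqref{balance} and the identity
$$
2\big\||D|^{1/2}\mathbf 1_{D<0}\psi\big\|^2=\langle|D|\psi,\psi\rangle-\langle D\psi,\psi\rangle .
$$
Finally, convergence in $L^2$ to a stationary orbit would give $j[\psi(t)]\to j_\phi$ in $L^1$. It would thus imply \eqref{excluded}.

The two variants stated after the theorem are proved in the same way. We have perturbed only the field, by arbitrarily small multiples of one pulse, and the free flow preserves the norm of $(\nabla A,\p_tA)$ in each $H^k$. \qed

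\section{Spinors with a constant current}\label{sec:rigid}

In this section we prove Proposition~\ref{rigid}. Replacing $W$ by $W+U$ changes neither $\Dom D$ nor, by interpolation, $\Q$. We may therefore assume that $U=0$.

An eigenfunction $\phi$ is smooth in $\Omega$ and satisfies $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$. By the unique continuation theorem of \cite{Aronszajn}, it cannot vanish on a nonempty open set.

We need two algebraic facts. First, with $m[\psi]=|\psi_1|^2-|\psi_2|^2$,
\begin{equation}\label{fierz}
2\psi\psi^*=|\psi|^2+\sigma\cdot j[\psi]+m[\psi]\sigma_3,\qquad m[\psi]^2=|\psi|^4-|j[\psi]|^2 .
\end{equation}
Secondly, for $\xi\in\R^2\setminus\{0\}$, the eigenvectors of $\sigma\cdot\xi$ satisfy $m=0$. Hence
\begin{equation}\label{ell}
m[\phi]\ne0,\quad(\xi_0,\xi)\in\R^3,\quad(\xi_0+\sigma\cdot\xi)\phi=0\quad\Longrightarrow\quad(\xi_0,\xi)=0 .
\end{equation}

\begin{lemma}\label{nonnull}
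For every eigenfunction $\phi$ of $D$, there is a closed disc $\mathcal D\subset\Omega$ on which $m[\phi]$ does not vanish.
\end{lemma}

\begin{proof}
Extend $j=j[\phi]$ by zero. It belongs to $L^4(\R^2)$ by Sobolev embedding, and it is divergence free by \eqref{cont}. So $j=(\p_2\Psi,-\p_1\Psi)$, where $\Psi$ is continuous on $\R^2$ and smooth in $\Omega$. Since $\R^2\setminus\Ob$ is connected, we may assume that $\Psi=0$ on $\p\Omega$.

The eigenvalue equation gives
$$
|(\p_1-i\p_2)\overline{\phi_1}|+|(\p_1-i\p_2)\phi_2|\le C|\phi| .
$$
Since $j_1+ij_2=2\overline{\phi_1}\phi_2$, we obtain
$$
|\Delta\Psi|=|(\p_1-i\p_2)(j_1+ij_2)|\le C|\phi|^2 .
$$
Suppose that $m[\phi]$ vanishes identically. Then $|\phi|^2=|j|=|\nabla\Psi|$, and $\Psi$ solves $\Delta\Psi+\beta\cdot\nabla\Psi=0$ for some bounded field $\beta$. The maximum principle gives $\Psi=0$. Hence $\phi=0$, a contradiction.
\end{proof}

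\begin{proof}[Proof of Proposition~\ref{rigid}]
$(1)$ We write $\psi(t)=e^{-itD}\psi_0=\sum_\lambda e^{-i\lambda t}\varphi_\lambda$, where $\varphi_\lambda\in\ker(D-\lambda)$. By \eqref{cont}, each integral $\int\chi|\psi(t)|^2$ is affine in $t$. It is also bounded, so $|\psi|$ is independent of time. By \eqref{fierz}, so is $|m|$, where $m(t)=m[\psi(t)]$.

Let us show that $m$ does not change sign in time. The function $d=|m(t+h)-m(t)|$ takes only the values $0$ and $2|m|$, and $d\le2|\psi|\,|\psi(t+h)-\psi(t)|$. Integrating over the set where $\psi\ne0$, we find
$$
\int\frac{|m|}{|\psi|^2}\,d=\int\frac{d^2}{2|\psi|^2}\le2\sum_\lambda|e^{-i\lambda h}-1|^2\|\varphi_\lambda\|^2=o(|h|).
$$
The last step is dominated convergence, with $\sum|\lambda|\|\varphi_\lambda\|^2<\infty$. Thus the map $t\mapsto|m|\,m(t)/|\psi|^2\in L^1$ has zero derivative, and $m$ is independent of time.

By \eqref{fierz}, $\psi\psi^*$ is independent of time. So $\psi(t)$ belongs to the closed subspace of the spinors $u$ such that $u(x)\in\C\psi_0(x)$ almost everywhere. Each $\varphi_\lambda$ belongs to it as well, being the time average of $e^{i\lambda t}\psi(t)$. Choose $\lambda$ such that $\phi=\varphi_\lambda\ne0$, and let $\mathcal D$ be the interior of the disc given by Lemma~\ref{nonnull}. On $\R\times\mathcal D$ we can write $\psi=e^{-i\lambda t}\zeta\phi$, where the scalar function $\zeta$ has time average $1$ and solves
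$$
(\p_t\zeta+\sigma\cdot\nabla\zeta)\phi=0 .
$$
By \eqref{ell}, this system has an injective symbol. It is therefore elliptic, and $\zeta$ is smooth. Its modulus is independent of time, hence at least $1$, so $\zeta=|\zeta|e^{i\vartheta}$ with $\vartheta$ real and smooth. We divide the equation by $\zeta$ and differentiate in time:
$$
(\p_t^2\vartheta+\sigma\cdot\nabla\p_t\vartheta)\phi=0 .
$$
By \eqref{ell}, $\p_t\vartheta$ is a constant. Since the average of $\zeta$ is $1$, we get $\zeta=1$. All the other components $\varphi_{\lambda'}$ vanish on $\mathcal D$, hence everywhere.

$(2)$ Let $w=e^{-i\nu t}u+e^{i\nu t}v$. Both $\phi$ and $w$ solve $i\p_tw=(D-\omega)w$, and the hypothesis gives $\Re(\phi^*\sigma w)=0$. Polarizing \eqref{cont}, we see that $\Re(\phi^*w)$ is independent of time. Its time average is zero, so it vanishes.

Let $\mathcal D$ be given by Lemma~\ref{nonnull} for $\phi$. Linearizing the second identity in \eqref{fierz}, we get $\Re(\phi^*\sigma_3w)=0$ on $\mathcal D$. The first identity then gives $w\phi^*+\phi w^*=0$, that is, $w=i\vartheta\phi$ with $\vartheta$ real. The equation for $w$ becomes $(\p_t\vartheta+\sigma\cdot\nabla\vartheta)\phi=0$. By \eqref{ell}, $\vartheta$ is constant, and its time average is zero. So $u$ and $v$ vanish on $\mathcal D$, hence everywhere.
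\end{proof}

\section{Coherent states of negative energy}\label{sec:coh}

We now prove Theorem~\ref{infinite}. A coherent state of very negative energy moves like a point charge at unit speed. Since the charge density is nonnegative, the rest of the spinor cannot cancel its radiation.

\subsection{Propagation along a diameter}
Since $\Omega$ is convex, a longest chord has its interior in $\Omega$ and meets $\p\Omega$ orthogonally at both ends. Let $p(t)$ move back and forth along this chord at unit speed, with $p(0)\in\Omega$. Take $\beta\in C_c^\infty(\R^2)$ of $L^2$ norm $1$, and a unit vector $e\in\C^2$ such that $(\sigma\cdot\dot p(0))e=e$. For $h>0$ small, we set
$$
u^h_0(x)=h^{-1/2}\beta\Big(\frac{x-p(0)}{\sqrt h}\Big)e^{-i\dot p(0)\cdot x/h}\,e .
$$
Then $\|u_0^h\|=1$, $u_0^h\rightharpoonup0$ and $\|(hD+1)u_0^h\|=O(\sqrt h)$. In particular $\mathbf 1_{D\ge0}u_0^h\to0$.

Propagation along reflected rays is classical (see \cite{Ralston}). We give a direct proof in our case, because we need uniformity with respect to the potential.

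\begin{lemma}\label{beam}
Let $U^h$ be Hermitian potentials, bounded in $C^1([0,\infty)\times\Ob)$ uniformly in $h$. Let $u^h$ solve $i\p_tu^h=(D+U^h)u^h$ with initial value $u_0^h$. At every time $t\ge0$ such that $p(t)\in\Omega$, we have, as $h\to0$,
\begin{equation}\label{conc}
|u^h(t)|^2dx\rightharpoonup\delta_{p(t)},\qquad\|(-ih\nabla+\dot p(t))u^h(t)\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $h$. By \eqref{graph} in the appendix with $\lambda=-1/h$,
\begin{equation}\label{shell}
\|(hD+1)u(t)\|\to0\quad\text{locally uniformly in }t .
\end{equation}
The graph norm of $D$ is equivalent to the $H^1$ norm. For $\chi\in C^\infty(\Ob)$, we deduce
\begin{equation}\label{local}
\|h\nabla(\chi u)\|\le C\|\chi u\|+o(1).
\end{equation}
By \eqref{cont} and $|j[u]|\le|u|^2$, mass travels at speed at most $1$. So, if $|u(t_0)|^2dx\rightharpoonup\delta_{x_0}$, all weak limits of $|u(t)|^2dx$ are supported in $\{|x-x_0|\le t-t_0\}$.

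Property \eqref{conc} holds at $t=0$. It suffices to propagate it between two reflections and across one reflection.

\smallbreak\noindent
\textbf{Step one: between reflections.}
Assume \eqref{conc} at $t_0$. Let $\xi=\dot p(t_0)$ and $0\le t-t_0\le r<\dist(p(t_0),\p\Omega)$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\{|x-p(t_0)|\le r\}$. By \eqref{local}, the functions $(1-\chi)u$ and $(\nabla\chi)u$ tend to $0$ in $L^2$, together with their images by $h\nabla$. Thus
$$
\big(\p_t+\sigma\cdot\nabla+i(W+U)\big)(-ih\nabla+\xi)(\chi u)=o(1).
$$
The $L^2$ estimate on $\R^2$ gives the second half of \eqref{conc} at time $t$. Together with \eqref{shell}, this yields $(\sigma\cdot\xi-1)u\to0$. By \eqref{cont},
$$
\int\xi\cdot(x-p(t_0))|u(t)|^2\,dx\longrightarrow t-t_0 .
$$
On the disc $|x-p(t_0)|\le t-t_0$, the function $\xi\cdot(x-p(t_0))$ reaches this value only at $p(t)$. This gives the first half of \eqref{conc}. By iteration, \eqref{conc} holds at all times before the next reflection.

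\smallbreak\noindent
\textbf{Step two: a reflection.}
Let $t_1$ be the time of this reflection. For $t\ge t_1$, the weak limits of $|u(t)|^2dx$ are supported in $\{|x-p(t_1)|\le t-t_1\}$. Near $p(t_1)$, we use the arclength $y_1$ on $\p\Omega$ and the distance $y_2$ to $\p\Omega$ as normal coordinates. We write $\tau=(\cos\alpha(y_1),\sin\alpha(y_1))$ and $c=(1-y_2\alpha'(y_1))^{-1}$. Let $\chi$ be supported in the chart and equal to $1$ near $p(t_1)$, and set
$$
v=c^{-1/2}\operatorname{diag}(1,e^{-i\alpha})\,\chi u .
$$
We work on $|t-t_1|\le r$, with $r$ so small that the weak limits are supported in the interior of $\{\chi=1\}$. The map $\chi u\mapsto v$ is isometric into $L^2(dy)$, and
$$
\p_tv+\mathcal Lv=F\ \text{ for }y_2>0,\qquad\sigma_1v=v\ \text{ for }y_2=0,
$$
$$
\mathcal L=\sigma_1\big(c\,\p_1+\tfrac12(\p_1c)\big)+\sigma_2\p_2+i\Gamma .
$$
Here the derivatives are taken in $y$, the matrix $\Gamma$ is Hermitian and bounded in $C^1$, and $\|F\|+\|h\nabla F\|\to0$ by \eqref{local}. The operator $\mathcal L$ is skew-symmetric under this boundary condition.

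Difference quotients in $y_1$ preserve the boundary condition. The $L^2$ estimate and Gronwall's lemma therefore give
$$
\|\p_1v(t)\|\le C\|\p_1v(t_1-r)\|+C\int_{t_1-r}^t\big(\|v\|+\|\p_1F\|\big)\,ds .
$$
The chord is normal to the boundary, so $h\p_1v(t_1-r)\to0$ by \eqref{conc}. Using \eqref{shell} as well, we obtain, in $L^2$,
\begin{equation}\label{normal}
h\p_1v\to0,\qquad -ih\p_2v+\sigma_2v\to0,\qquad|t-t_1|\le r .
\end{equation}

The operator $\mathcal P=-i(y_2\p_2+1/2)$ is symmetric. It preserves the boundary condition on smooth functions. The identity $-2\Re\langle\mathcal Pv,\mathcal Lv\rangle=\langle[\mathcal L,\mathcal P]v,v\rangle$ thus holds for them, and it extends to $H^1$ by density. Moreover,
$$
[\mathcal L,\mathcal P]=-i\sigma_2\p_2+O(1)\p_1+O(1).
$$
By \eqref{normal}, the function $I(t)=h\langle\mathcal Pv,v\rangle$ satisfies
$$
I'(t)=-1+o(1),\qquad I(t)=-\int y_2\,v^*\sigma_2v\,dy+o(1).
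$$
At time $t_1$ the mass concentrates on $y_2=0$, so $I(t_1)\to0$. Hence
$$
\int y_2\,v^*\sigma_2v\,dy\longrightarrow t-t_1,\qquad t_1<t\le t_1+r .
$$
We have $v^*\sigma_2v\le|v|^2$. On the disc $|x-p(t_1)|\le t-t_1$ we have $y_2\le t-t_1$, with equality only at $p(t)$. Therefore $|u(t)|^2dx\rightharpoonup\delta_{p(t)}$ and $(\sigma_2-1)v\to0$. With \eqref{normal}, this gives \eqref{conc} after the reflection.
\end{proof}

\subsection{Proof of Theorem~\ref{infinite}}
For each integer $N\ge L$, let $\mathcal O_N$ be the set of the $\psi_-\in L^2_-$ such that
$$
\int_L^TP(s)\,ds>N(1+G(T))\qquad\text{for some }T\ge N .
$$
This set is open by \eqref{lip}. By Lemma~\ref{flux}, the conclusion of the theorem holds on $\bigcap_N\mathcal O_N$. It remains to prove that $\mathcal O_N$ is dense.

Fix $\psi_0=\psi_++\psi_-$ and $\mu>0$. Let $\psi^h$ be the solution of \eqref{MD} with initial spinor $\psi_0+\mu\mathbf 1_{D<0}u_0^h$. We denote by $P^h$ its power and by $U^h$ its potential. By \eqref{bound}, Lemma~\ref{beam} applies to $U^h$. The spinors $\psi^h$ and $u^h$ solve the same linear equation, so
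$$
\langle\psi^h(t),u^h(t)\rangle=\langle\psi^h(0),u_0^h\rangle\longrightarrow\mu .
$$
If $p(t)\in\Omega$ and $\mathcal D$ is a disc centred at $p(t)$, the Cauchy--Schwarz inequality and \eqref{conc} give
\begin{equation}\label{atom}
\liminf_{h\to0}\int_{\mathcal D}|\psi^h(t)|^2\ge\mu^2 .
\end{equation}

We claim that there are $\ell>0$ and $c>0$ such that
\begin{equation}\label{window}
\liminf_{h\to0}\int_s^{s+\ell}P^h\ge c\qquad\text{for every }s\ge L .
\end{equation}
Choose an integer $k$ with $k\mu^2/2>(\|\psi_0\|+\mu)^2$. Choose times $s_1,\dots,s_k\geq0$ and disjoint closed discs $\mathcal D_i\subset\Omega$ centred at the points $p(s_i)$. Suppose that \eqref{window} fails for all $\ell$ and $c$. Using \eqref{atom}, we find multiples $t_n\ge L+n$ of the period of $p$, and numbers $h_n>0$, such that
$$
\int_{t_n-n}^{t_n+n}P^{h_n}\le\frac1n,\qquad
\int_{\mathcal D_i}|\psi^{h_n}(t_n+s_i)|^2\ge\frac{\mu^2}2,\quad1\le i\le k .
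$$
The measure $\mathfrak n$ of Lemma~\ref{wiener} is independent of time, so $\mathfrak n(\mathcal D_i)\ge\mu^2/2$ for every $i$. But its total mass is at most $(\|\psi_0\|+\mu)^2$. This contradiction proves \eqref{window}.

Summing \eqref{window} over consecutive intervals, we obtain
$$
\liminf_{h\to0}\int_L^TP^h\ge c\Big\lfloor\frac{T-L}\ell\Big\rfloor .
$$
For $T$ large, the right side exceeds $N(1+G(T))$. Hence $\psi_-+\mu\mathbf 1_{D<0}u_0^h\in\mathcal O_N$ for $h$ small. Since $\mu$ is arbitrary, $\mathcal O_N$ is dense. \qed

\appendix
\section{The Cauchy problem}

We prove Proposition~\ref{existence}, together with the estimates used above.

Let $g\in C([0,\infty),L^\infty(\Omega,\R^2))$. The maps $\psi\mapsto V[\psi]$ and $\psi\mapsto K(t)j[\psi]$ are bounded quadratic maps from $L^2$ to $L^\infty$, uniformly in $t$. A contraction argument gives a unique local solution of \eqref{delay} in Duhamel form. The potential is Hermitian, so $\|\psi(t)\|$ is constant and the solution is global. By Gronwall's lemma, two solutions satisfy
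\begin{equation}\label{lip}
\sup_{[0,T]}\|\psi^1-\psi^2\|\le C\Big(\|\psi^1(0)-\psi^2(0)\|+\sup_{[0,T]}\|g^1-g^2\|_{L^\infty}\Big),
\end{equation}
where $C$ depends on $T$ and on bounds for the initial values and for $g^1,g^2$. The field $A$ is then given by the wave equation, whose source is continuous in time with values in $L^2(\R^3)$.

Multiplication by $\chi\in C^\infty(\Ob)$ preserves $\Dom D$, and $i[D,\chi]=\sigma\cdot\nabla\chi$ is bounded. Hence $e^{itD}\chi e^{-itD}$ is strongly differentiable on $L^2$. If $i\p_tu=(D+U)u$, then $e^{itD}u(t)$ is of class $C^1$. Since $U$ is Hermitian and commutes with $\chi$, differentiating $\langle\chi u,u\rangle$ gives \eqref{cont}. This completes the proof of \eqref{bound}.

Now let $U$ be a Hermitian potential of class $C^1$ in time, with values in $L^\infty$. By Kato's theorem for generators with a constant domain \cite[Chapter 5, Theorem 4.8]{Pazy}, a solution of $i\p_tu=(D+U)u$ with $u(0)\in\Dom D$ is continuous in $\Dom D$ and of class $C^1$ in $L^2$. Difference quotients in time show that $\p_tu$ solves the same equation with the source $(\p_tU)u$. For every $\lambda\in\R$, we deduce
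\begin{equation}\label{graph}
\|(D+U(t)-\lambda)u(t)\|\le\|(D+U(0)-\lambda)u(0)\|+\|u(0)\|\int_0^t\|\p_tU\|_{L^\infty}\,ds .
\end{equation}
Under \eqref{bound}, the propagator has norm $O(1+t)$ on $\Dom D$. By interpolation, it has norm $O((1+t)^{1/2})$ on $\Q$.

Finally, for $u(0)\in\Dom D$,
$$
\frac d{dt}\langle(D+U)u,u\rangle=\langle(\p_tU)u,u\rangle .
$$
With $U$ fixed, the integrated form of this identity extends to $u(0)\in\Q$ by density. We apply it to $\psi$, and we use
$$
\int(\p_tV[\psi])|\psi|^2=\frac12\frac d{dt}\int V[\psi]|\psi|^2,\qquad
\frac{dE_f}{dt}=\int\p_t(S^*A)\cdot j[\psi].
$$
This gives the conservation of \eqref{energy}.

\end{document}
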